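# Informed Bayesian $T$-Tests Beyond the Normal Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A main attraction of the Bayesian $t$-test is that it can be monitored as the data come in: under the null hypothesis, the Bayes factor reaches $k$ with probability at most $1/k$. This guarantee assumes normal data. We extend it to long-tailed data, a class that contains all normal scale mixtures and requires no moments. For every prior and every sample size, the null expectation of the unmodified Bayes factor is at most one. Under unlimited monitoring, the probability of reaching $k$ is at most $C/k$ for a universal constant $C$. The latter bound follows from a comparison theorem for all sequential $t$-tests, Bayesian or not. For any i.i.d. data, the worst-case factor by which non-normality inflates the Type I error of a sequential test is at most a universal multiple of the corresponding factor for fixed-sample tests. We show that $C$ cannot equal one, and that skewness or light tails destroy the guarantee. Two-sample versions cover unequal variances, skewed response times, and randomized experiments with arbitrary outcome distributions.

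## 1 INTRODUCTION

The Bayesian $t$-test has become a standard tool for sequential experiments, in which researchers add participants until the evidence is compelling (Schönbrodt et al., 2017; Pawel and Held, 2026). The error guarantee behind this practice is derived from the normal distribution, which real data seldom follow. Micceri (1989) examined 440 large samples of achievement and psychometric measures and rejected normality for all of them. This is a particular worry for sequential tests, because unlimited monitoring gives a misspecified model unlimited opportunities to mislead.

Consider observations or paired differences $X_1,X_2,\ldots$, modeled as independent $\mathcal N(\sigma\delta,\sigma^2)$ variables, and the null hypothesis $\mathcal H_0:\delta=0$. Building on Jeffreys (1948), Gönen et al. (2005), and Rouder et al. (2009), Gronau, Ly, and Wagenmakers (2020) wrote the Bayes factor for an arbitrary proper prior $\pi$ on the effect size as

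$$\mathrm{BF}_n=\frac{\int T_{n-1}(t_n\mid\sqrt n\,\delta)\,\pi(\mathrm d\delta)}{T_{n-1}(t_n)},\qquad n\ge2. \tag{1}$$

Here $t_n$ is the $t$-value of the first $n$ observations, $T_\nu(\cdot\mid a)$ is the $t$-density with non-centrality parameter $a$, and $T_\nu=T_\nu(\cdot\mid0)$. We will work with the equivalent statistics

$$S_n=\frac{\sum_{i\le n}X_i}{(\sum_{i\le n}X_i^2)^{1/2}},\qquad R_n=\frac{S_n}{\sqrt n}=\frac{t_n}{\sqrt{n-1+t_n^2}},$$

where $0/0=0$. Let $\mathcal D_n$ be the $\sigma$-field generated by the direction of the vector $(X_1,\ldots,X_n)$. The length and the direction of a standard normal vector are independent. Conditioning the normal likelihood ratio on $\mathcal D_n$ therefore gives

$$\mathrm{BF}_n=\int e^{-n\delta^2/2}\,E_\chi\big[e^{\delta\chi S_n}\big]\,\pi(\mathrm d\delta), \tag{2}$$

where $\chi$ has a chi distribution with $n$ degrees of freedom. For normal data, $\mathrm{BF}_n$ is thus a martingale with mean one with respect to $(\mathcal D_n)$. Write $P_F$ for i.i.d. sampling from $F$, and $\Phi$ for the standard normal distribution. Ville's inequality yields

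$$P_\Phi(\mathrm{BF}_n\ge k\text{ for some }n)\le1/k. \tag{3}$$

This argument goes back at least to Lai (1976). It was developed further by Hendriksen et al. (2021), Grünwald et al. (2024), Pérez-Ortiz et al. (2024), and Wang and Ramdas (2025).

Much is known about non-normal data when the sample size is fixed. Efron (1969) and Eaton (1970) studied symmetric distributions by conditioning on the absolute values of the data. For such distributions, Pinelis (1994) bounded the tail of $S_n$ by $2e^3/9$ times the normal tail. Benjamini (1983) examined the belief that long tails make the $t$-test conservative. He proved it for large enough critical values and gave counterexamples for small ones. Bakirov and Székely (2006) proved it for normal scale mixtures at two-sided levels up to $0.083$.

The sequential results are of a different kind. Some are asymptotic (Griffin and Kuelbs, 1989; Waudby-Smith et al., 2024), and others replace the $t$-test with a different procedure (de la Peña et al., 2004). Here we give finite-sample bounds for the sequential $t$-tests that are actually in use. To our knowledge, these are the first such bounds that are uniform over priors, stopping boundaries, and a nonparametric class of distributions.

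Section 2 states the results, Section 3 applies them to two-sample designs, and Section 4 concludes. All proofs are in the appendix.

## 2 THEORY

### 2.1 Long tails at a fixed sample size

Let $Z$ be standard normal and let $\epsilon$ be an independent fair random sign. We call $F$ *long-tailed* if it is the distribution of $\epsilon\,h(|Z|)$, where $h:(0,\infty)\to(0,\infty)$ and $h(z)/z$ is nondecreasing. In words, $F$ is symmetric about zero, and the ratio of its quantiles to the normal quantiles grows toward the tails. This is the classical star order.

Every normal scale mixture is long-tailed (Lemma A.1). The class therefore contains the Student, Cauchy, Laplace, logistic, and symmetric stable distributions, as well as the normal contaminated by a wider normal.

**Theorem 1.** *If $F$ is long-tailed, then $E_F[\mathrm{BF}_n]\le1$ for every prior $\pi$ and every $n\ge2$.*

The Bayes factor is thus an e-value for the entire class. It follows that $P_F(\mathrm{BF}_n\ge k)\le1/k$ at every threshold. Moreover, the running product of Bayes factors from independent fixed-size studies obeys the bound in Eq. 3, even if each study has its own long-tailed distribution.

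Theorem 1 is a short consequence of majorization results of Eaton (1970) and Marshall et al. (1967). Monitoring within a study is harder, because the martingale property is lost.

### 2.2 Two measures for the departure from nominal error rates

#### 2.2.1 Fixed-sample inflation

Let $G_n(r)=P_\Phi(R_n\ge r)$ be the one-sided $p$-value of the classical $t$-test. We define $K_{\mathrm{fix}}(F)$ as the smallest $K\ge1$ such that

$$P_F(R_n\ge r)\le K\,G_n(r)\quad\text{and}\quad P_F(R_n\le-r)\le K\,G_n(r)$$

for all $n\ge2$ and $r>0$. If there is no such $K$, we set $K_{\mathrm{fix}}(F)=\infty$.

#### 2.2.2 Sequential inflation

A *sequential $t$-test* is specified by critical values $u_n^+,u_n^-\in(-\infty,\infty]$. It rejects on the event

$$\mathcal R=\{R_n\ge u_n^+\text{ or }R_n\le-u_n^-\text{ for some }n\ge2\}.$$

No regularity is required of the critical values, and infinite values represent sample sizes at which the data are not inspected. The definition covers group sequential designs, Bayes factor thresholds, and confidence sequences based on $t$-values. We define $K_{\mathrm{seq}}(F)$ as the smallest $K$ such that $P_F(\mathcal R)\le K\,P_\Phi(\mathcal R)$ for every sequential $t$-test.

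Our main result is that the two measures are equivalent.

**Theorem 2.** *There is a universal constant $C$ with the following properties.*

*(a) For every distribution $F$,*
$$K_{\mathrm{fix}}(F)\le K_{\mathrm{seq}}(F)\le C\,K_{\mathrm{fix}}(F).$$

*(b) For every long-tailed $F$ and every sequential $t$-test,*
$$P_F(\mathcal R)\le C\,P_\Phi(\mathcal R).$$

*(c) For every $F$ symmetric about zero and every sequential $t$-test,*
$$P_F(\mathcal R)\le C\,P(\bar Z_n\ge u_n^+\text{ or }\bar Z_n\le-u_n^-\text{ for some }n\ge2),$$
*where $\bar Z_n$ is the running mean of independent standard normal variables.*

By part (a), the effect of non-normality does not build up over repeated inspections. Part (c) extends the inequality of Pinelis (1994) from a single sample size to an arbitrary boundary.

Unlike that inequality, part (c) needs identically distributed data. If the scale were allowed to grow sharply from one block of observations to the next, each block would give the test a fresh chance to reject.

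### 2.3 Consequences for Bayes factors

Besides Eq. 1, we consider the version that evaluates the normal likelihood ratio at $S_n$:

$$\widetilde{\mathrm{BF}}_n=\int\exp\big(\delta\sqrt n\,S_n-n\delta^2/2\big)\,\pi(\mathrm d\delta).$$

**Theorem 3.** *Let $\pi$ be any prior and let $k>0$.*

*(a) If $F$ is long-tailed, then $P_F(\mathrm{BF}_n\ge k\text{ for some }n)\le C/k$, with $C$ as in Theorem 2.*

*(b) If $F$ is long-tailed and not normal, this probability is $o(1/k)$ as $k\to\infty$.*

*(c) If $F$ is symmetric about zero, then $P_F(\widetilde{\mathrm{BF}}_n\ge k\text{ for some }n)\le17/k$.*

In particular, for each prior and each long-tailed distribution, the nominal bound $1/k$ holds at all sufficiently large thresholds.

### 2.4 Limits of the guarantee

Neither the constant nor a condition on the shape of $F$ can be dropped.

**Proposition 4.**

*(a) The constant in Theorem 3(a) must exceed $1.2$.*

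*(b) Suppose that $F$ has mean zero and a finite fourth moment, and that it has nonzero skewness or kurtosis below $3$. Then $K_{\mathrm{fix}}(F)=\infty$. Moreover, $\sup_{n,k}k\,P_F(\mathrm{BF}_n\ge k)=\infty$ for every prior with full support, including every $t$-prior.*

### 2.5 An explicit bound for a given design

We have not computed the constant $C$, and our proof would give a large value. For a given design, the first step of the proof provides an explicit bound. If $F$ is long-tailed, then for $m\ge2$ and $r>0$,

$$P_F(R_n\ge r\text{ for some }n\ge m)\le2e\,G_m(r). \tag{4}$$

Now take positive critical values and any sample sizes $m_1<m_2<\cdots$, where $m_1$ is the first inspection. The probability of ever crossing the upper boundary is at most

$$2e\sum_jG_{m_j}\Big(\min_{m_j\le n<m_{j+1}}u_n^+\Big),$$

and likewise for the lower boundary. Evaluating this bound requires only classical $p$-values.

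## 3 PRACTICE

Proposition 4 may seem to exclude two common kinds of data: response times, which are skewed, and ratings, which often have light tails. In two-sample experiments both can be handled.

### 3.1 Unequal variances and skewed outcomes

Suppose that two independent groups $(Y_{1i})$ and $(Y_{2i})$, each i.i.d., grow at the same rate. Let $t$ be the usual two-sample $t$-value after $n$ observations per group. Consider the informed Bayes factor of Gronau et al. (2020), computed with $n-1$ instead of $2n-2$ degrees of freedom:

$$\mathrm{BF}^{(2)}_n=\frac{\int T_{n-1}(t\mid\sqrt{n/2}\,\delta)\,\pi(\mathrm d\delta)}{T_{n-1}(t)}.$$

This choice of degrees of freedom is due to Hsu (1938). It matches the distribution of $t$ for normal groups when one variance is negligible.

**Corollary 5.** *Suppose that $Y_{11}-Y_{21}$ is long-tailed. For every prior, the probability that $\mathrm{BF}^{(2)}_n$ ever reaches $k$ is at most $C/k$. If in addition the groups have the same distribution, or are symmetric about a common center, then $E[\mathrm{BF}^{(2)}_n]\le1$ for all $n\ge2$.*

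Both conclusions hold in the following two situations.

First, the groups may follow any two normal scale mixtures with a common center. They may then differ in both variance and tail weight.

Second, both groups may follow the same gamma, ex-Gaussian, lognormal, or shifted Wald distribution. The difference of two i.i.d. gamma variables has characteristic function $(1+b^2u^2)^{-a}$, so it is a normal scale mixture. Such mixtures are closed under convolution and weak limits. The lognormal and Wald distributions are weak limits of sums of independent gamma variables (Bondesson, 1992), and the ex-Gaussian is the sum of a normal and a gamma variable.

### 3.2 Arbitrary outcomes and the facial feedback data

Suppose that participant $i$ is assigned to a group by a fair coin $\epsilon_i=\pm1$. Under the null hypothesis the outcomes $Y_i$ are i.i.d. and independent of the assignments. After $N$ participants, put

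$$S_N^\circ=\frac{\sum_i\epsilon_i(Y_i-\bar Y)}{\{\sum_i(Y_i-\bar Y)^2\}^{1/2}},\qquad
\mathrm{BF}^\circ_N=\int\exp\Big(\frac\delta2\sqrt{N-1}\,S_N^\circ-\frac{(N-1)\delta^2}8\Big)\pi(\mathrm d\delta).$$

Whenever the two-sample $t$-value is defined, $S_N^\circ=2\sqrt{n_\delta}\,t/\sqrt{N-2+t^2}$, where $n_\delta=n_1n_2/N$.

**Corollary 6.** *For every prior and every outcome distribution, the null probability that $\mathrm{BF}^\circ_N$ ever reaches $k$ is at most $17/k$.*

For illustration, take the facial feedback replication analyzed by Gronau et al. (2020) and treat its allocation as coin flips. The outcomes are funniness ratings, with $n_1=53$, $n_2=57$, and $t=-0.90$. Hence $S^\circ_{110}\approx-0.904$. At the expert's median effect size $\delta=0.35$, the logarithm of the integrand above is $-3.32$. The logarithm of the exact $t$ likelihood ratio is also $-3.32$. At this effect size, the distribution-free version gives the same evidence to two decimals.

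## 4 CONCLUDING COMMENTS

The Bayesian $t$-test is derived from the normal model, but its protection against false positives extends well beyond that model. At a fixed sample size the Bayes factor is an exact e-value for all long-tailed distributions. Under optional stopping its error bound holds up to a universal factor. Neither statement restricts the prior, so both apply to default and informed analyses alike.

The results concern misleading evidence against the null hypothesis. They say nothing about power, which can be poor when the tails are very long.

The best constant in Theorem 3(a) remains unknown. Our example with a constant above one uses a threshold close to one, and Theorem 3(b) is not uniform in $F$ or $\pi$. Whether the worst-case constant tends to one as $k\to\infty$ is an open question.

## APPENDIX: PROOFS

We write $\phi$ and $\bar\Phi$ for the standard normal density and tail probability. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line, and $\asymp$ means equality up to such factors.

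### A.1 Long tails and the proof of Theorem 1

**Lemma A.1** (cf. Lewis and Thompson, 1981). *If $\sigma>0$ is independent of $Z$, then $\sigma Z$ is long-tailed.*

*Proof.* Let $A$ and $B$ be the distribution functions of $\log|Z|$ and $\log|\sigma Z|$. The density $A'$ is log-concave, so $J=A'\circ A^{-1}$ is concave. By Jensen's inequality,
$$B'(x)=E\,J(A(x-\log\sigma))\le J(B(x)).$$
Hence $A^{-1}\circ B$ has slope at most one, and its inverse has slope at least one. Take $h(z)=\exp\{B^{-1}(A(\log z))\}$. ∎

**Lemma A.2** (after Eaton, 1970, and Marshall et al., 1967). *Let $g$ have a convex second derivative.*

*(i) If $F$ is long-tailed, then $E_F\,g(S_n)\le E_\Phi\,g(S_n)$.*

*(ii) If $g$ has polynomial growth and $\sum a_i^2=1$, then $E\,g(\sum\epsilon_ia_i)\le E\,g(Z)$.*

*Proof.* We first show that $\Psi(a)=E\,g(\sum\epsilon_ia_i)$ is Schur-concave in $(a_1^2,\ldots,a_n^2)$. Let $W=\sum_{i\ge3}\epsilon_ia_i$ and $\bar g(x)=E\,g(W+\epsilon_1x)$. Then $\bar g''$ is even and convex, so $\bar g'(x)/x$ is nondecreasing for $x>0$. Since $\Psi=\{\bar g(a_1+a_2)+\bar g(a_1-a_2)\}/2$, for $a_1>a_2>0$ we have

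$$\frac{\partial_1\Psi}{a_1}-\frac{\partial_2\Psi}{a_2}=\frac{a_1^2-a_2^2}{2a_1a_2}\left\{\frac{\bar g'(a_1-a_2)}{a_1-a_2}-\frac{\bar g'(a_1+a_2)}{a_1+a_2}\right\}\le0.$$

This is Schur's criterion.

For (i), write $X_i=\epsilon_ih(|Z_i|)$ and sort the $|Z_i|$ in decreasing order. Let $a$ and $b$ be the vectors $(h(|Z_i|))$ and $(|Z_i|)$, scaled to unit length. The ratio $a_i/b_i$ is nonincreasing in $i$. The differences $a_i^2-b_i^2$ therefore change sign at most once, from positive to negative, and they sum to zero. Thus $(a_i^2)$ majorizes $(b_i^2)$, and $\Psi(a)\le\Psi(b)$. Now take expectations.

For (ii), pad $(a_i^2)$ with zeros to length $N$. It then majorizes $(1/N,\ldots,1/N)$. Let $N\to\infty$ and use the central limit theorem with convergence of moments. ∎

Theorem 1 follows from Eq. 2, Tonelli's theorem, and part (i) with $g(x)=e^{\delta\chi x}$. Together they give $E_F[\mathrm{BF}_n]\le E_\Phi[\mathrm{BF}_n]=1$. ∎

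### A.2 A maximal inequality

We use two *reference processes* $(R_n^*)$. The $t$-reference is $(R_n)_{n\ge2}$ under $P_\Phi$, and the $z$-reference is $(\bar Z_n)_{n\ge1}$. In both cases let $G_n^*(r)=P(R_n^*\ge r)$.

Let $\mathcal C$ consist of the function $y_+^2$ and the functions $(y-a)_+^3$ with $a\ge0$. For $K\ge1$, call a process $(R_n)$ *$K$-dominated* if there are decreasing $\sigma$-fields $\mathcal G_n$ and random variables $R_m'$ such that, for all $m\le n$ and $g\in\mathcal C$,

$$g(R_n)\le E[g(R_m')\mid\mathcal G_n]\qquad\text{and}\qquad E\,g(R_m')\le K\,E\,g(R_m^*). \tag{5}$$

Except in the proof of Corollary 5, we take $R_m'=R_m$.

**Lemma A.3.** *Each of the processes $(R_n)$ and $(-R_n)$ is*

- *$K_{\mathrm{fix}}(F)$-dominated by the $t$-reference, if $K_{\mathrm{fix}}(F)<\infty$;*
- *$1$-dominated by the $t$-reference, if $F$ is long-tailed;*
- *$1$-dominated by the $z$-reference, if $F$ is symmetric.*

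*Proof.* We use the fact that convex functions of empirical averages are reverse submartingales (see Manole and Ramdas, 2023). The function
$$y_+^2/v=\sup_{\lambda\ge0}(2\lambda y-\lambda^2v)$$
is convex in $(y,v)$. For $a\ge0$, the function $u\mapsto(\sqrt u-a)_+^2$ is convex and nondecreasing, and so is its power $3/2$. Hence $g(y/\sqrt v)$ is convex in $(y,v)$ for each $g\in\mathcal C$.

Let $\mathcal G_n$ be the $\sigma$-field of events that are invariant under permutations of the first $n$ observations. Averaging $m^{-1}\sum_{i\le m}(X_i,X_i^2)$ over these permutations gives $n^{-1}\sum_{i\le n}(X_i,X_i^2)$. Jensen's inequality yields the first half of Eq. 5. The average is finite, so no moments are needed.

In the first case, the second half of Eq. 5 follows by integrating the tail bound. In the other two cases it follows from Lemma A.2 for the cubic functions. For $y_+^2$, symmetry gives $E(R_m)_+^2\le1/(2m)$, which is the value for both references. ∎

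**Lemma A.4.** *If $(R_n)$ is $K$-dominated, then for all $r>0$,*
$$P(R_n\ge r\text{ for some }n\ge m)\le2eK\,G_m^*(r).$$

*Proof.* The function $G_m^*$ is log-concave on $[0,\infty)$. This follows from log-concavity of the density, except for the $t$-reference with $m=2$. In that case it is proportional to $\arccos r$, which is concave on $[0,1]$.

Assume $G_m^*(r)>0$; the remaining case follows by letting $r\uparrow1$. Let $\zeta>0$ be the hazard rate at $r$. Then $G_m^*(y)\le G_m^*(r)e^{-\zeta(y-r)}$ for all $y\ge0$.

Take $g(y)=(y-a)_+^j\in\mathcal C$ with $a<r$, and apply Doob's inequality to the reverse martingale in Eq. 5. The probability in question is at most

$$\frac{K\,E(R_m^*-a)_+^j}{(r-a)^j}\le K\,G_m^*(r)\,\frac{j!\,e^z}{z^j},\qquad z=\zeta(r-a).$$

If $\zeta r\ge3$, choose $j=3$ and $z=3$. This gives Pinelis's factor $2e^3/9<2e$. If $1\le\zeta r\le3$, choose $j=2$ and $a=0$, which gives $2e^z/z^2\le2e$. If $\zeta r\le1$, then $1/2=G_m^*(0)\le e\,G_m^*(r)$ and the claim is trivial. ∎

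Lemmas A.3 and A.4 prove Eq. 4.

### A.3 The reference processes

The next lemma shows that an exceedance with probability $e^{-\lambda}$ persists for about $1/\lambda$ units of logarithmic time.

**Lemma A.5.** *There is a universal $m_0$ such that the following holds for both references. Let $m_0\le m\le n$, $d=\log(n/m)$, and $p=e^{-\lambda}$ with $\lambda\ge1$. Define $r_m,r_n>0$ by $G_m^*(r_m)=G_n^*(r_n)=p$.*

*(i) If $d\le2/\lambda$, then $G_m^*(r_n)\le Cp$.*

*(ii) $P(R_m^*\ge r_m,\ R_n^*\ge r_n)\le Cp\,e^{-c\lambda\min(1,d)}$.*

*(iii) For any events $A=\{R_m^*\ge u\}$ and $A'=\{R_n^*\ge u'\}$,*
$$\operatorname{Cov}(1_A,1_{A'})\le\{2e^{-d}P(A)P(A')\}^{1/2}.$$

*Proof.* For (iii), take $\lfloor n/m\rfloor\ge n/(2m)$ disjoint blocks of size $m$ among the first $n$ observations. They give independent copies of $1_A$. By symmetry, each copy has the same covariance with $1_{A'}$. Apply the Cauchy–Schwarz inequality to their average.

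For the $z$-reference, let $\bar\Phi(x)=p$. Since $\bar\Phi(x)\asymp e^{-x^2/2}/(1+x)$, we have $1+x^2\asymp\lambda$, and (i) follows. Put $\rho=e^{-d/2}$. Adding the two standardized means shows that the probability in (ii) is at most

$$\bar\Phi\big(x\sqrt{2/(1+\rho)}\big)\le p\,\exp\Big(-\frac{x^2}2\,\frac{1-\rho}{1+\rho}\Big).$$

This proves (ii). The rest of the proof concerns the $t$-reference.

*Step 1: tail estimates.* Put $H_n(r)=-\frac{n-1}2\log(1-r^2)$. The density of $R_n$ is $c_n(1-y^2)^{(n-3)/2}$ with $c_n\asymp\sqrt n$. A change of variables gives, for $0\le r<1$,

$$G_n(r)=\frac{c_n}{n-1}\,e^{-H_n(r)}\int_0^\infty\frac{e^{-s}\,\mathrm ds}{\{1-(1-r^2)e^{-2s/(n-1)}\}^{1/2}}. \tag{6}$$

The expression in braces lies between $\max\{r^2,\,2s/(n-1+2s)\}$ and $r^2+2s/(n-1)$. Hence

$$G_n(r)\asymp\frac{e^{-H_n(r)}}{1+r\sqrt n}. \tag{7}$$

Let $\eta_n=H_n(r_n)$. Since $nr^2\asymp\min\{H_n(r),n\}$, Eq. 7 gives

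$$1+\eta_n\asymp\lambda,\qquad\eta_n=\lambda-\tfrac12\log\min(\lambda,n)+O(1), \tag{8}$$

and likewise for $\eta_m=H_m(r_m)$. If $d\le2/\lambda$, then Eqs. 7 and 8 yield
$$G_m(r_n)/G_n(r_n)\le C\exp\{\eta_n(n-m)/(n-1)\}\le C.$$
This proves (i).

*Step 2: the effect of one observation.* Put $\Lambda_j=-\frac j4\log(1-R_j^2)$. We claim that there is a universal $\beta\in(0,1]$ such that, for $j\ge2$,

$$E[e^{\Lambda_{j+1}}\mid\mathcal D_j]\le\exp\{(1-\beta/j)\Lambda_j+1/(4j)\}. \tag{9}$$

The variable $T=X_{j+1}/(j^{-1}\sum_{i\le j}X_i^2)^{1/2}$ is independent of $\mathcal D_j$ and has the Student density $f=T_j$. Write $r=R_j$, $s=\sqrt{1-r^2}$, and $b=s\sqrt{1+1/j}$. The updating formula for the sum of squares gives

$$1-R_{j+1}^2=s^2\,\frac{1+(T-r)^2/(jb^2)}{1+T^2/j}.$$

Let $\tilde f$ be the density of $r+bT$. Then $e^{2\Lambda_{j+1}}=e^{2\Lambda_j}\sqrt{1+1/j}\;\tilde f(T)/f(T)$, and therefore

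$$E[e^{\Lambda_{j+1}}\mid\mathcal D_j]=e^{\Lambda_j}(1+1/j)^{1/4}\mathcal A,\qquad\mathcal A=\int\sqrt{f\tilde f}.$$

We bound the affinity $\mathcal A$ in two ways. Uniformly in $j\ge2$, we have $f\le1/2$, $f\ge c$ on $[-1,1]$, and $E|T|\le\sqrt2$.

First, the masses that $f$ and $\tilde f$ give to $(0,\infty)$ differ by at least $c|r|$. The total variation distance is at most $\sqrt{1-\mathcal A^2}$, so $\mathcal A\le e^{-cr^2}$.

Second, let $I=[r-\sqrt s,\,r+\sqrt s]$. The Cauchy–Schwarz and Markov inequalities give
$$\mathcal A\le P(T\in I)^{1/2}+P(r+bT\notin I)^{1/2}\le3s^{1/4}.$$

If $s\le3^{-8}$, the second bound is at most $s^{1/8}$. If $s>3^{-8}$, then $r^2\ge c\log(1/s^2)$ and we use the first bound. In both cases $\mathcal A\le(1-r^2)^{\beta/4}$ for a universal $\beta\in(0,1]$. This proves Eq. 9.

*Step 3: iteration.* By Jensen's inequality, Eq. 9 remains true when both exponents are multiplied by any $\gamma\in(0,1]$. Put $\gamma_n=1$ and $\gamma_j=(1-\beta/j)\gamma_{j+1}$. Then $\sum_{j=m}^{n-1}\gamma_{j+1}/j\le1/\beta$ by telescoping. Also $\gamma_m\le(m/n)^\beta\le1-\beta\tau$, where $\tau=1-m/n$. Hence

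$$E[e^{\Lambda_n}\mid\mathcal D_m]\le C\,e^{(1-\beta\tau)\Lambda_m}.$$

Take $m_0\ge1+2/\beta$ and put $\kappa=n/(2n-2)\in[1/2,3/4]$. We have
$$\Lambda_n=\kappa H_n(R_n),\qquad\Lambda_m=\kappa\{1+\tau/(m-1)\}H_m(R_m).$$
Thus $(1-\beta\tau)\Lambda_m\le\theta H_m(R_m)$, where $\theta=\kappa(1-\beta\tau/2)\le3/4$.

The integral in Eq. 6 decreases in $r$. Given $R_m\ge r_m$, the excess $H_m(R_m)-\eta_m$ is therefore stochastically smaller than a standard exponential variable. By Markov's inequality, the probability in (ii) is at most

$$Ce^{-\kappa\eta_n}E\big[e^{\theta H_m(R_m)};R_m\ge r_m\big]\le Cp\,\exp\{\kappa(\eta_m-\eta_n)-\kappa\beta\tau\eta_m/2\}.$$

By Eq. 8, $\eta_m\ge c\lambda-1$ and $\eta_m-\eta_n\le\frac12\min(d,\log\lambda)+C$. Since $\tau\asymp\min(1,d)$, the last exponent is at most $C-c\lambda\min(1,d)$. ∎

### A.4 Proof of Theorem 2

The inequality $K_{\mathrm{fix}}\le K_{\mathrm{seq}}$ is immediate from the definitions. The other claims follow from Lemma A.3 and the next theorem, applied to each of the two boundaries. Its proof uses a second-moment argument of the kind familiar from the integral test of Erdős (1942).

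**Theorem A.6.** *Let $(R_n)$ be $K$-dominated. For arbitrary critical values $u_n$, put $\alpha=P(R_n^*\ge u_n\text{ for some }n\ge2)$. Then*
$$P(R_n\ge u_n\text{ for some }n\ge2)\le CK\alpha.$$

*Proof.* By monotone convergence we may assume that only finitely many $u_n$ are finite. We may also assume $\alpha\le1/e$. Then $p_n=G_n^*(u_n)\le\alpha<1/2$, so $u_n>0$. By Lemma A.4, sample sizes with $p_n=0$ contribute nothing, and those below $m_0$ contribute at most $2eKm_0\alpha$. We discard both kinds.

*Step 1: cells.* Give each remaining $n$ the level $l(n)=\lfloor\log(1/p_n)\rfloor\ge1$. Group the sample sizes into cells according to the pair
$$\big(l(n),\ \lfloor l(n)\log n\rfloor\big).$$
Let $\mathcal M$ contain the smallest element of each cell, and put $\mu=\sum_{m\in\mathcal M}p_m$.

Consider a cell of level $l$ with smallest element $m$, and let $n$ minimize $u_n$ within it. Then $\log(n/m)\le1/l\le2/\log(1/p_n)$. By Lemmas A.4 and A.5(i), the probability of a crossing within this cell is at most
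$$2eK\,G_m^*(u_n)\le CKp_n\le CKp_m.$$
Summing over cells gives $CK\mu$. It remains to show that $\mu\le C\alpha$.

*Step 2: a variance bound.* Let $A_m=\{R_m^*\ge u_m\}$ and $V=\sum_{m\in\mathcal M}1_{A_m}$, so that $EV=\mu$. Take $m,n\in\mathcal M$ with levels $l\le l'$, and put $d=|\log(n/m)|$. The covariance of their indicators is bounded by each of

$$e^{-l'},\qquad Ce^{-l}e^{-cl\min(1,d)},\qquad\sqrt2\,e^{-l}e^{-d/2}.$$

The first bound is trivial. The second is Lemma A.5(ii), after enlarging both events to probability $e^{-l}$. The third is Lemma A.5(iii). Taking the geometric mean gives

$$\operatorname{Cov}(1_{A_m},1_{A_n})\le Ce^{-l}\,e^{-(l'-l)/3}\,e^{-cl\min(1,d)-d/6}.$$

Fix $m$ and $l'$. For each integer $i\ge0$, at most four elements of $\mathcal M$ of level $l'$ have $d\in[i/l',(i+1)/l')$. The sum of the last factor over all elements of level $l'$ is therefore at most

$$4\sum_{i\ge0}\big(e^{-cli/l'}+e^{-cl}e^{-i/(6l')}\big)\le C\,l'/l\le C(1+l'-l).$$

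Summing the covariances over all $l'\ge l$ gives at most $Ce^{-l}\le Cp_m$. Hence $\operatorname{Var}V\le C\mu$.

*Step 3: conclusion.* By the Cauchy–Schwarz inequality,
$$\alpha\ge P(V>0)\ge\frac{\mu}{\mu+C}.$$
Since $\alpha\le1/e$, it follows that $\mu\le C\alpha$. ∎

### A.5 Proof of Theorem 3

**Part (a).** By Eq. 2, $\mathrm{BF}_n$ is a convex function of $R_n$. It is at most one at $R_n=0$, and it is bounded by $(1-R_n^2)^{-n/2}$. For $k>1$, rejecting when $\mathrm{BF}_n\ge k$ is therefore a sequential $t$-test. Apply Theorem 2(b) and Eq. 3.

**Part (b).** Fix a compact set $\mathcal K\subset\mathbb R\setminus\{0\}$, and let $\mathrm{BF}_{n,\delta}$ be the Bayes factor for a point prior at $\delta$. We first show that

$$E_F[\mathrm{BF}_{n,\delta}]\le C_1e^{-c_1n}\qquad\text{for all }\delta\in\mathcal K. \tag{10}$$

Subscripted constants may depend on $F$ and $\mathcal K$.

Take $a$ and $b$ as in the proof of Lemma A.2, without sorting, and an independent $\chi$. Put $Y=\chi b$ and $Y'=\chi a$. The $Y_i$ are independent half-normal variables, independent of $\|Z\|$. Reweighting by $e^{-n\delta^2/2}\prod_i\cosh(\delta Y_i)$ makes them independent copies of $|\mathcal N(\delta,1)|$. Under the reweighted law, Eq. 2 gives

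$$E_F[\mathrm{BF}_{n,\delta}]=\tilde E\,e^{-\Delta},\qquad\Delta=\sum_i\{\psi(Y_i^2)-\psi(Y_i'^2)\},$$

where $\psi(u)=\log\cosh(\delta\sqrt u)$ is strictly concave. The single sign change found in Lemma A.2 implies $\sum_i\psi'(Y_i^2)(Y_i^2-Y_i'^2)\ge0$. Hence

$$\Delta\ge\sum_i\{\psi(Y_i^2)+\psi'(Y_i^2)(Y_i'^2-Y_i^2)-\psi(Y_i'^2)\}, \tag{11}$$

and every term on the right is nonnegative.

Since $F$ is not normal, there are $z_1<z_2$ and $\gamma>1$ with $h(z_2)/z_2\ge\gamma^2h(z_1)/z_1$. Note that $|Z_i|=Y_i\|Z\|/\|Y\|$. For a large enough constant $A$, Chernoff bounds show that the following holds outside an event of exponentially small probability, uniformly on $\mathcal K$:

- the ratio $\|Z\|/\|Y\|$ lies in $[1/A,A]$;
- each of the intervals $[z_1/(2A),z_1/A]$ and $[Az_2,2Az_2]$ contains at least $c_2n$ of the $Y_i$.

The ratio $Y_i'/Y_i$ is proportional to $h(|Z_i|)/|Z_i|$. It is therefore either at most $1/\gamma$ throughout the first interval, or at least $\gamma$ throughout the second. By strict concavity and compactness, at least $c_2n$ terms in Eq. 11 exceed some $c_3>0$. This proves Eq. 10.

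Given $\varepsilon>0$, split $\pi$ into its atom at zero, its restriction to a compact set $\mathcal K$ as above, and a remainder of mass at most $\varepsilon$. The atom contributes at most one to $\mathrm{BF}_n$. By Eq. 10, the contribution of $\mathcal K$ has an integrable supremum over $n$, so it reaches $k/3$ with probability $o(1/k)$. By part (a), the contribution of the remainder reaches $k/3$ with probability at most $3C\varepsilon/k$. Let $k\to\infty$ and then $\varepsilon\to0$.

**Part (c).** We use only that $(R_n)$ and $(-R_n)$ are $1$-dominated by the $z$-reference. Assume $k\ge17$, and for real $s>0$ put
$$B(s,w)=\int e^{\delta w-s\delta^2/2}\,\pi(\mathrm d\delta).$$
Then $\widetilde{\mathrm{BF}}_n=B(n,nR_n)$. We treat crossings with $R_n>0$, which are possible only if $\pi(0,\infty)>0$. The other side is symmetric.

Let $w(s)>0$ solve $B(s,w)=k$, and put $r(s)=w(s)/s$ and $x(s)=w(s)/\sqrt s$. These smooth functions have the following properties:

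- $w$ increases, because $B$ decreases in $s$.
- $r$ decreases, because $s\mapsto B(s,sr)$ is convex and tends to one at zero.
- $x^2\ge2\log k>4$, because $B\le e^{x^2/2}$.
- $x(s)\to\infty$ as $s\to0$ and as $s\to\infty$, by dominated convergence.

*Step 1: reduction to an integral.* Define

$$g_s(y)=w(s)\Big(1+\frac{w(s)\{y-r(s)\}}4\Big)_+^3,\qquad\xi=\int_0^\infty g_s(R'_{\lceil s\rceil})\,|\mathrm dr(s)|.$$

Since $wr=x^2>4$, each $g_s$ is a positive multiple of a member of $\mathcal C$. Suppose that $R_n\ge r(n)$, and put $U(s)=\int_s^nw\,|\mathrm dr|$. Then $U(s)\ge w(s)\{r(s)-r(n)\}$. Also $U(0+)=\infty$, because $w\ge4/r$ and $r(0+)=\infty$. By Eq. 5,

$$E[\xi\mid\mathcal G_n]\ge\int_0^ng_s(r(n))\,|\mathrm dr(s)|\ge\int_0^\infty(1-U/4)_+^3\,\mathrm dU=1.$$

Doob's inequality now bounds the crossing probability by $E\xi$.

By Eq. 5 and convexity, $E\,g_s(R'_{\lceil s\rceil})\le E\,g_s(Z/\sqrt s)$. The density of $Z/\sqrt s$ at $y$ is at most $\sqrt s\,\phi(x)e^{-w(y-r)}$. Furthermore, $\int(1+z/4)_+^3e^{-z}\,\mathrm dz=3e^4/32<5.12$. Hence $E\xi\le5.12\,I_+$, where

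$$I_+=\int_0^\infty\sqrt s\,\phi(x)\,|\mathrm dr|=\int_0^\infty x\phi(x)\,\frac{\mathrm ds}{2s}.$$

The second equality uses $\sqrt s\,|\mathrm dr|=x\,\mathrm ds/(2s)-\mathrm dx$ and the limits of $x$.

*Step 2: bounding the integral.* Let $p_s$ be the $\mathcal N(0,s)$ density, and put
$$J_+=\frac12\int_0^\infty\partial_wB(s,w(s))\,p_s(w(s))\,\mathrm ds.$$
Define $I_-$ and $J_-$ in the same way for the reflected prior, and set them to zero if there is no lower boundary. The heat equations for $B$ and $p$ give
$$\partial_s\{(k-B)p\}=\tfrac12\,\partial_w\{(k-B)\,\partial_wp+p\,\partial_wB\}.$$
Integrating over $\{B<k\}$ shows that $J_++J_-$ is the total increase of $s\mapsto\int(k-B)_+\,p_s\,\mathrm dw$. This function takes values in $[k-1,k]$, because $\int Bp_s\,\mathrm dw=1$. Hence $J_++J_-\le1$.

Put $\omega(\theta)=0$ for $\theta\le0$, $\omega(\theta)=\theta^{-1}\phi(1/\theta)$ for $0<\theta<1$, and $\omega(\theta)=\theta\phi(\theta)$ for $\theta\ge1$. We claim that, for $x\ge2$,

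$$(x-2\theta)\,\phi(x-\theta)\le e^{3/2}x\phi(x)+\omega(\theta). \tag{12}$$

The first term on the right suffices if $\theta\le0$ or $\theta x-\theta^2/2\le3/2$. Otherwise put $y=x-\theta$, so that the left side is at most $y\phi(y)$. If $\theta<1$, then $y\ge1/\theta$. If $\theta\ge1$, the left side is positive only when $y>\theta$. Since $y\phi(y)$ decreases on $[1,\infty)$, Eq. 12 follows.

Set $\theta=\delta\sqrt s$ and $x=x(s)$, and integrate Eq. 12 against $\pi$. This gives
$$(k-e^{3/2})\,x\phi(x)\le2\sqrt s\,\phi(x)\,\partial_wB+\int\omega(\delta\sqrt s)\,\pi(\mathrm d\delta).$$
Now integrate against $\mathrm ds/(2s)$ and use $\int_0^\infty\omega(\theta)\,\mathrm d\theta/\theta=2\bar\Phi(1)<0.32$. We obtain
$$(k-e^{3/2})\,I_+\le2J_++0.32\,\pi(0,\infty).$$
Adding the two sides, the total crossing probability is at most

$$\frac{5.12\times2.32}{k-e^{3/2}}\le\frac{12}{k-4.5}\le\frac{17}k.\qquad∎$$

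### A.6 Proof of Proposition 4

**Part (a).** Take a point prior at $\delta=1/(2\sqrt m)$ and let $m\le n\le9m$. Jensen's inequality and $E\chi\ge\sqrt n-1$ show that, at $S_n=1$,
$$\log\mathrm{BF}_n\ge\delta\sqrt n-n\delta^2/2-\delta\ge3/8-\delta.$$
For large $m$ this exceeds $\log1.45$.

Take $h(z)=z^M$ and let $M\to\infty$. Then $S_n$ converges almost surely to the sign of the observation that is largest in absolute value among the first $n$. The events that observation $n$ sets a new record are independent and have probability $1/n$. The limiting sign is therefore negative throughout $[m,9m]$ with probability

$$\frac12\prod_{n=m+1}^{9m}\Big(1-\frac1{2n}\Big),$$

which tends to $1/6$ as $m\to\infty$. Hence $C\ge1.45\times5/6>1.2$.

**Part (b).** Scale $F$ to unit variance. For $|\rho|\le1/2$ put

$$L_\rho(x)=(1-\rho^2)^{-1/2}\exp\Big\{\frac12-\frac{(1-\rho x)^2}{2(1-\rho^2)}\Big\}.$$

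This is Mehler's kernel $\sum_j\rho^j\mathrm{He}_j(1)\mathrm{He}_j(x)/j!$, where the $\mathrm{He}_j$ are the Hermite polynomials. Its first four derivatives in $\rho$ are bounded by $C(1+x^4)$. Therefore

$$E_FL_\rho(X)=1-\tfrac13\rho^3EX^3-\tfrac1{12}\rho^4(EX^4-3)+o(\rho^4).$$

Under either hypothesis we can fix $\rho$ with $E_FL_\rho>1$. Let $\mathrm d\tilde F=L_\rho\,\mathrm dF/E_FL_\rho$ and $\tilde r=\tilde EX/(\tilde EX^2)^{1/2}\in(-1,1)$. We have $\tilde E(1-\rho X)^2\ge1-\tilde r^2$, and $1-\log v-w/v\le-\log w$ for all $v,w>0$. Hence the Kullback–Leibler divergence $D$ of $\tilde F$ from $F$ satisfies

$$D<\tilde E\log L_\rho\le-\tfrac12\log(1-\tilde r^2).$$

By reflection we may assume $\tilde r>0$. Choose $0<r'<r<\tilde r$ with $D<-\frac12\log(1-r'^2)$. Under $\tilde F$ we have $R_n\to\tilde r$, so a change of measure gives $P_F(R_n\ge r)\ge e^{-nD-o(n)}$. By Eq. 7,
$$P_F(R_n\ge r)/G_n(r')\to\infty.$$
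In particular $K_{\mathrm{fix}}(F)=\infty$.

For normal data with effect size $\delta$, $R_n\to\delta/\sqrt{1+\delta^2}$. If $\pi$ has full support, it follows that $E_\Phi[\mathrm{BF}_n;\,r'\le R_n\le r]\ge c_1>0$ for large $n$. The Bayes factor is therefore at least $k_n=c_1/G_n(r')$ somewhere on $[r',r]$. It is convex and at most one at zero, so for large $n$ it is at least $k_n$ on all of $[r,1]$. Thus $k_nP_F(\mathrm{BF}_n\ge k_n)\to\infty$. ∎

### A.7 Proofs of the corollaries

**Corollary 5.** The quantity $\mathrm{BF}_n^{(2)}$ is the one-sample Bayes factor for the prior of $\delta/\sqrt2$, evaluated at

$$R_n^{(2)}=\frac t{\sqrt{n-1+t^2}}=\frac{\bar Y_1-\bar Y_2}{\sqrt{U_n}},\qquad U_n=\frac1{n^2}\sum_{i,j\le n}(Y_{1i}-Y_{2j})^2.$$

Let $R_m'$ be the one-sample statistic of the differences $X_i=Y_{1i}-Y_{2i}$. Let $\mathcal G_n$ consist of the events that are invariant under separate permutations of the first $n$ observations in each group. Averaging $m^{-1}\sum_{i\le m}(X_i,X_i^2)$ over these permutations gives $(\bar Y_1-\bar Y_2,U_n)$. As in Lemma A.3, the processes $(\pm R_n^{(2)})$ are therefore $1$-dominated by the $t$-reference. Theorem A.6 and Eq. 3 prove the first claim.

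Under the additional assumption $R_n^{(2)}$ is symmetric, so only the even part of Eq. 2 contributes to the expectation. That part is a convex nondecreasing function of the squared statistic. By Jensen's inequality, its expectation does not decrease when $R_n^{(2)}$ is replaced by $R_n'$. Now apply Theorem 1. ∎

**Corollary 6.** Put $n=N-1$. Then $S_N^\circ/\sqrt n=y/\sqrt v$, where $y$ is the unbiased sample covariance of the pairs $(\epsilon_i,Y_i)$ and $v$ is the unbiased sample variance of the $Y_i$. Both are $U$-statistics, so both equal their own averages over subsamples. As in Lemma A.3, this gives the first half of Eq. 5.

Given the outcomes, $S_N^\circ$ is either zero or of the form $\sum\epsilon_ia_i$ with $\sum a_i^2=1$. Lemma A.2(ii) and symmetry give the second half of Eq. 5 for the $z$-reference with $K=1$. The proof of Theorem 3(c) now applies with the prior of $\delta/2$. ∎

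## REFERENCES

Bakirov, N. K., and Székely, G. J. (2006). Student's $t$-test for Gaussian scale mixtures. *Journal of Mathematical Sciences*, 139, 6497–6505.

Benjamini, Y. (1983). Is the $t$ test really conservative when the parent distribution is long-tailed? *Journal of the American Statistical Association*, 78, 645–654.

Bondesson, L. (1992). *Generalized Gamma Convolutions and Related Classes of Distributions and Densities*. Springer.

de la Peña, V. H., Klass, M. J., and Lai, T. L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Annals of Probability*, 32, 1902–1933.

Eaton, M. L. (1970). A note on symmetric Bernoulli random variables. *Annals of Mathematical Statistics*, 41, 1223–1226.

Efron, B. (1969). Student's $t$-test under symmetry conditions. *Journal of the American Statistical Association*, 64, 1278–1302.

Erdős, P. (1942). On the law of the iterated logarithm. *Annals of Mathematics*, 43, 419–436.

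Gönen, M., Johnson, W. O., Lu, Y., and Westfall, P. H. (2005). The Bayesian two-sample $t$ test. *The American Statistician*, 59, 252–257.

Griffin, P. S., and Kuelbs, J. D. (1989). Self-normalized laws of the iterated logarithm. *Annals of Probability*, 17, 1571–1601.

Gronau, Q. F., Ly, A., and Wagenmakers, E.-J. (2020). Informed Bayesian $t$-tests. *The American Statistician*, 74, 137–143. arXiv:1704.02479.

Grünwald, P., de Heide, R., and Koolen, W. (2024). Safe testing. *Journal of the Royal Statistical Society B*, 86, 1091–1128.

Hendriksen, A., de Heide, R., and Grünwald, P. (2021). Optional stopping with Bayes factors: A categorization and extension of folklore results, with an application to invariant situations. *Bayesian Analysis*, 16, 961–989.

Hsu, P. L. (1938). Contribution to the theory of "Student's" $t$-test as applied to the problem of two samples. *Statistical Research Memoirs*, 2, 1–24.

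Jeffreys, H. (1948). *Theory of Probability*, 2nd ed. Oxford University Press.

Lai, T. L. (1976). On confidence sequences. *Annals of Statistics*, 4, 265–280.

Lewis, T., and Thompson, J. W. (1981). Dispersive distributions, and the connection between dispersivity and strong unimodality. *Journal of Applied Probability*, 18, 76–90.

Manole, T., and Ramdas, A. (2023). Martingale methods for sequential estimation of convex functionals and divergences. *IEEE Transactions on Information Theory*, 69, 4641–4658.

Marshall, A. W., Olkin, I., and Proschan, F. (1967). Monotonicity of ratios of means and other applications of majorization. In O. Shisha (ed.), *Inequalities*, 177–190. Academic Press.

Micceri, T. (1989). The unicorn, the normal curve, and other improbable creatures. *Psychological Bulletin*, 105, 156–166.

Pawel, S., and Held, L. (2026). Bayes factor group sequential designs. arXiv:2601.02851.

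Pérez-Ortiz, M. F., Lardy, T., de Heide, R., and Grünwald, P. (2024). E-statistics, group invariance and anytime-valid testing. *Annals of Statistics*, 52, 1410–1432.

Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. *Annals of Statistics*, 22, 357–368.

Rouder, J. N., Speckman, P. L., Sun, D., Morey, R. D., and Iverson, G. (2009). Bayesian $t$ tests for accepting and rejecting the null hypothesis. *Psychonomic Bulletin & Review*, 16, 225–237.

Schönbrodt, F. D., Wagenmakers, E.-J., Zehetleitner, M., and Perugini, M. (2017). Sequential hypothesis testing with Bayes factors: Efficiently testing mean differences. *Psychological Methods*, 22, 322–339.

Wang, H., and Ramdas, A. (2025). Anytime-valid $t$-tests and confidence sequences for Gaussian means with unknown variance. *Sequential Analysis*, 44, 56–110.

Waudby-Smith, I., Arbour, D., Sinha, R., Kennedy, E. H., and Ramdas, A. (2024). Time-uniform central limit theory and asymptotic confidence sequences. *Annals of Statistics*, 52, 2613–2640.
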